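# A short, self-contained proof of the optimal trade-off for static rank/select dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Zhou proved that a set of $n$ keys from a universe of size $U=n^{1+\Theta(1)}$ can be stored in $\log\binom Un+n/(\log n/t)^{\Omega(t)}$ bits, with rank and select queries in $O(t+\log\log n)$ time. We give a short proof for the full range $1\le t\le\log n/\log\log n$. The data structure is an Elias–Fano encoding with narrow buckets, in which a crowded bucket overwrites the leading bit of each key with a search index. The only result used without proof is static perfect hashing. The same structure answers select in $O(t)$ time.

## 1. Introduction

Write $[U]=\{0,\dots,U-1\}$. Logarithms are binary. Following [LZ25], a *fully indexable dictionary* (FID) stores a set $S\subseteq[U]$ of $n$ keys and answers two queries:

- $\mathrm{rank}(x)$ is the number of keys that are at most $x$.
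- $\mathrm{select}(i)$ is the $i$-th smallest key.

Its *redundancy* is its size in bits minus $\log\binom Un$.

### Previous results

Raman, Raman and Satti [RRS07] obtained constant query time with redundancy $O(U\log\log U/\log U)$. Pătraşcu [Păt08] obtained time $O(t)$ with redundancy $U/(\log U/t)^{\Omega(t)}+\tilde O(U^{3/4})$. These bounds are useful only for dense sets.

For $U=n^{1+\Theta(1)}$, the best known result is due to Liang and Zhou [LZ25, Theorem 1.1]. For every $t\le\log n/\log\log n$, they achieve time $O(t+\log\log n)$ and redundancy $n/(\log n/t)^{\Omega(t)}$. They observe that this matches the lower bounds of [PT06, PV10] when $t\le\log^{0.99}n$.

We know of no other proof of their theorem. Later work of Domingues [Dom26] gives static FIDs for general universes, with redundancy bounds that are at least linear in $n$, and refers to [LZ25] for polynomial universes.

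### The result

**Theorem 1.** *Fix constants $1<\alpha\le\beta$. Let $n^\alpha\le U\le n^\beta$, and let $t$ be an integer with $1\le t\le\log n/\log\log n$. On a word RAM with word size $w=\Theta(\log n)$, every $n$-element set $S\subseteq[U]$ can be stored in*
$$\log\binom Un+O\!\left(\frac{n}{(\log n/t)^t}\right)$$
*bits, including all lookup tables, so that rank takes $O(t+\log\log n)$ time and select takes $O(t)$ time in the worst case.*

This contains the main theorem of [LZ25]. It also contains their Theorem 1.3, which obtains select time $O(t)$ with a separate structure.

### What is new

The contribution is the proof. Liang and Zhou first build a slower FID, which splits the keys into high, middle and low parts and stores the middle parts in Pătraşcu's compressed augmented B-trees. They then embed small copies of this FID inside a large copy. We make three changes.

1. **One bit per key pays for searching a bucket** (Section 2). This removes the slower FID and both of its uses.
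2. **All upper bits go into one unary string** (Section 3). Long gaps then need no special treatment. This removes the high/middle split and three kinds of predecessor structure.
3. **That string is compressed with a prefix code** (Section 4). This gives a short proof of the part of Pătraşcu's work that we need.

Sections 2 and 3 replace the whole argument of [LZ25, Sections 3–4]. Section 4 replaces the machinery that they import.

We keep three ideas from [LZ25]: where to cut off the low bits, the binomial estimate that justifies this cut, and the allocation of exactly $kb$ bits to a bucket of $k$ keys with $b$ low bits each.

### Model

The RAM has the usual instructions, including multiplication and division. Longer words can be simulated at constant cost, so we assume $w\ge\log U$. Any $O(w)$ consecutive bits can be read in constant time, whether or not they are aligned. Pointers inside a component are relative to its start. We assume that $n$ is sufficiently large.

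We use one external result.

**Perfect hashing [FKS84].** *A set of $z\ge1$ one-word keys, each with $O(1)$ words of associated data, can be stored in $O(z)$ words with $O(1)$ worst-case lookup time.*

## 2. Searching a sorted array with no extra space

**Lemma 2.** *Let $1\le b<w$. A set $\{y_1<\dots<y_k\}\subseteq[2^b]$ can be stored in exactly $kb$ bits so that, given $k$ and $b$, select takes $O(1)$ time and rank takes $O(\log w)$ time.*

The proof combines Willard's x-fast trie [Wil83] with an observation used for in-place sorting by Franceschini, Muthukrishnan and Pătraşcu [FMP07]: one counter determines all the leading bits of a sorted array.

**Proof.** We first recall the trie, for a set of $z\ge1$ integers of $b$ bits. Store every prefix of every element in a perfect hash table, prepending a 1 to distinguish lengths. With each prefix, store the smallest and largest ranks $r^-,r^+$ of the elements that have it.

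To rank $y$, find its longest stored prefix by binary search on the length. If this prefix is all of $y$, the rank is $r^+$. Otherwise, every element with this prefix differs from $y$ in the next bit. The rank is then $r^+$ if that bit of $y$ is 1, and $r^--1$ if it is 0. So the trie answers rank in $O(\log w)$ time and occupies at most $cw^2z$ bits, for an integer constant $c$.

Now put $g=(c+1)w^2$ and $z=\lfloor k/g\rfloor$. If $z=0$, store the sorted array and answer rank by binary search.

If $z\ge1$, store the array without the leading bit of each element. This frees $k$ bits, in which we store:

- the number $u$ of elements with leading bit 0;
- the trie of the sample $y_g,y_{2g},\dots,y_{zg}$.

These fit because $w+cw^2z\le gz\le k$. Pad the result to $kb$ bits.

The leading bit of $y_i$ is 1 exactly when $i>u$, so select takes constant time. On a query $y$, the trie returns $\lfloor\mathrm{rank}(y)/g\rfloor$. This leaves at most $g$ candidates for the rank, and binary search using select finishes in $O(\log g)=O(\log w)$ time. ∎

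## 3. Proof of Theorem 1

For a bit string and $v\in\{0,1\}$, let $\mathrm{pos}_v(i)$ be the position of the $i$-th occurrence of $v$, with positions counted from 1. The next lemma is a form of Pătraşcu's theorem on bit vectors [Păt08]. We prove it in Section 4.

**Lemma 3.** *Let $B\ge2$ and $h\ge1$ be integers, let $L=B^h$, and let $N$ be a positive multiple of $L$. Suppose $\log N+B\log L=O(w)$. A bit string of length $N$ with $n$ ones can be stored in*
$$\log\binom Nn+O(whB\cdot N/L)+wL^{O(B)}$$
*bits so that $\mathrm{pos}_0$ and $\mathrm{pos}_1$ take $O(h)$ time.*

**Parameters.** Put
$$r=\frac{\log n}{t},\qquad D=r^t,\qquad B=\lceil\sqrt r\,\rceil,\qquad h=8t,\qquad L=B^h .$$
Our goal is redundancy $O(n/D)$. Since $r\ge\log\log n\to\infty$, we have
$$\log n=rt\le D,\qquad D^4\le L,\qquad hB\le B\log L=O\!\left(\frac{\log r}{\sqrt r}\log n\right)=o(\log n).\tag{1}$$
In particular, $D$, $L$ and $L^{O(B)}$ are all $n^{o(1)}$.

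Let $b=\lfloor\log(U/(nD))\rfloor$, so that $1\le b<w$. Let $m$ be the least integer with $m\ge U/2^b$ such that $L$ divides $N:=m+n$. Since $L\le n$, we have $N\le U/2^b+2n$. Therefore
$$N=O(nD)\qquad\text{and}\qquad 2^bN\le U+2U/D.\tag{2}$$

**The structure.** We use the layout of Elias [Eli74] and Fano [Fan71]. Grossi et al. [GORR09] also use it for FIDs, with sampling inside large buckets.

For $j\in[m]$, *bucket $j$* consists of the keys $x$ with $\lfloor x/2^b\rfloor=j$. Let $k_j$ be its size. Besides $O(1)$ words of parameters and pointers, we store two things.

- The string $H=1^{k_0}0\,1^{k_1}0\cdots1^{k_{m-1}}0$, using Lemma 3. It has length $N$ and $n$ ones.
- For each bucket $j$ in order, the low $b$ bits of its keys, using Lemma 2. These records have lengths $k_jb$ and are concatenated into exactly $nb$ bits.

**Queries.** The number of keys before bucket $j$ is $P_j=\mathrm{pos}_0(j)-j$, with $P_0=0$. So in $O(t)$ time we can find the bucket's size $k_j=P_{j+1}-P_j$ and the offset $bP_j$ of its record. Write $\mathrm{rank}_j$ and $\mathrm{select}_j$ for the queries on that record. Then
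$$
\begin{aligned}
\mathrm{rank}(x)&=P_j+\mathrm{rank}_j(x\bmod2^b), &&\text{where } j=\lfloor x/2^b\rfloor,\\
\mathrm{select}(i)&=j2^b+\mathrm{select}_j(i-P_j), &&\text{where } j=\mathrm{pos}_1(i)-i.
\end{aligned}
$$
These take $O(t+\log\log n)$ and $O(t)$ time, respectively.

**Space.** By (1) and (2), the two overhead terms in Lemma 3 add up to
$$O(D^2\cdot nD/D^4)+n^{o(1)}=O(n/D).$$
The total size is therefore $nb+\log\binom Nn+O(n/D)$. By (2) and $n\le U/2$,
$$\frac{2^{nb}\binom Nn}{\binom Un}=\prod_{i=0}^{n-1}\frac{2^b(N-i)}{U-i}\le\prod_{i=0}^{n-1}\frac{U-i+2U/D}{U-i}\le\left(1+\frac4D\right)^n .$$
Taking logarithms shows that the total size is at most $\log\binom Un+O(n/D)$. ∎

## 4. Proof of Lemma 3

We use Pătraşcu's idea of a *spillover representation* [Păt08]. Each string is encoded as a small integer, its *head*, and a sequence of bits, its *tail*. We fix the tail lengths by an explicit formula and combine heads with the prefix code from the textbook proof of Kraft's inequality.

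### Encoding a block

A string has *type* $(p,s)$ if it has length $p\in\{1,B,\dots,B^h\}$ and $s$ ones. Its tail will have exactly
$$M(p,s)=\max\left\{0,\ \left\lfloor\log\frac{\binom ps}{4L}\right\rfloor\right\}$$
bits, and its head will lie in a range $[K(p,s)]$. We define the encoding and $K$ by induction on $p$, maintaining
$$K(p,s)\,2^{M(p,s)}\le\gamma^{\,p-1}\binom ps,\qquad\text{where }\gamma=1+\frac1{2L}.\tag{3}$$
Since $\gamma^L<2$ and $2^{M(p,s)}>\binom ps/(8L)$, inequality (3) implies $K(p,s)<16L$.

For $p=1$, the type determines the string. Take $K=1$ and the empty tail.

For $p>1$, fix $s$ and abbreviate $C=\binom ps$ and $M=M(p,s)$. Cut the string into $B$ equal pieces and encode them. Its *signature* is
$$\tau=(s_1,a_1,\dots,s_B,a_B),$$
where piece $i$ has $s_i$ ones and head $a_i$. Let $T$ be the set of all tuples with $0\le s_i\le p/B$, $\sum_i s_i=s$ and $a_i\in[K(p/B,s_i)]$. Then $|T|\le2^q$, where
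$$q=\lceil B\log(16L^2)\rceil .$$

The tails of the pieces have total length $\ell(\tau)=\sum_iM(p/B,s_i)$. We claim that $\ell(\tau)\le M$. This is clear if $\ell(\tau)=0$. Otherwise some piece has a nonempty tail and contributes a factor $1/(4L)$, so
$$2^{\ell(\tau)}\le\frac1{4L}\prod_i\binom{p/B}{s_i}\le\frac C{4L},$$
which proves the claim.

Give each $\tau\in T$ the codeword length
$$\lambda(\tau)=\min\{q,\ M-\ell(\tau)\}\ge0 .$$
Lay half-open intervals of lengths $2^{-\lambda(\tau)}$ end to end, starting at 0, longest first. Each left endpoint is then a multiple of its interval's length. So the left endpoint for $\tau$ can be written in binary as $a+0.d_1\cdots d_{\lambda(\tau)}$, with $a$ an integer. Encode a string with signature $\tau$ as follows.

- The head is $a$. It lies in $[K]$, where $K=K(p,s):=\big\lceil\sum_{\tau\in T}2^{-\lambda(\tau)}\big\rceil$.
- The tail is $d_1\cdots d_{\lambda(\tau)}$, followed by the tails of the pieces, padded to $M$ bits.

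We now check (3). By induction and Vandermonde's identity,
$$\sum_{\tau\in T}2^{\ell(\tau)}=\sum_{s_1+\dots+s_B=s}\ \prod_{i=1}^BK(p/B,s_i)\,2^{M(p/B,s_i)}\le\gamma^{\,p-B}C .$$
If $M=0$, then every $\ell(\tau)$ and $\lambda(\tau)$ is zero. The left side then equals $|T|=K2^M$, and (3) follows.

If $M>0$, then $2^M\le C/(4L)$. From $2^{-\lambda(\tau)}\le2^{\ell(\tau)-M}+2^{-q}$ and $|T|\le2^q$ we get $K\le2^{-M}\sum_\tau2^{\ell(\tau)}+2$. Hence
$$K2^M\le\left(\gamma^{\,p-B}+\frac1{2L}\right)C\le\gamma^{\,p-B+1}C\le\gamma^{\,p-1}C .$$
This completes the induction.

### Querying a block

Suppose we know the type $(p,s)$ of a string with $p>1$, its head $a$, and the address of its tail. Read $q=O(w)$ bits $d_1\cdots d_q$ from that address, even if they run past the end of the tail. They begin with the codeword of the signature $\tau$. So $a+0.d_1\cdots d_q$ lies in the interval of $\tau$ and determines $\tau$. In turn, $\tau$ determines the type, head and tail offset of every piece.

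To find the $i$-th occurrence of $v$, use a table indexed by $(p,s,a,d_1\cdots d_q,v,i)$. It returns:

- the piece containing that occurrence;
- the type, head and tail offset of that piece;
- the number of occurrences of $v$ in earlier pieces.

Subtract the last number from $i$ and continue in that piece. Starting from length $L$, we reach a single bit after $h$ constant-time steps. The table has $O(L^42^q)=L^{O(B)}$ entries of $O(1)$ words each, and one copy serves all blocks.

### The whole string

Cut the string into $N/L$ blocks of length $L$ and concatenate their tails. If block $j$ has $s_j$ ones, the tails occupy
$$\sum_jM(L,s_j)\le\log\prod_j\binom L{s_j}\le\log\binom Nn$$
bits. Append $q$ bits of padding. For each block, store $s_j$, its head, the address of its tail, and the numbers of zeros and ones before it. This takes $O(N/L)$ words.

It remains to find the block $f_v(i)$ that contains the $i$-th occurrence of $v$. Let $f_v(i)$ be the last block if there is no such occurrence. Then $f_v$ is nondecreasing on $\{1,\dots,N\}$ and changes value fewer than $N/L$ times.

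Cut this domain into $N/L$ intervals of length $L$, with one array entry for each. If $f_v$ is constant on an interval, its entry stores that value. Otherwise the entry points to an array for $B$ equal subintervals, which are treated in the same way.

At each depth, the intervals that are split are disjoint, and each contains a change of value. So fewer than $N/L$ intervals are split at each of the $h$ depths. These arrays take $O(hB\cdot N/L)$ words and return $f_v(i)$ in $O(h)$ time. ∎

## 5. Comparison with the original proof

| Task | Liang and Zhou [LZ25] | This proof |
|---|---|---|
| Store the upper bits | Blocks of keys, with differences split into high and middle parts | One unary string |
| Locate a bucket | A predecessor structure between blocks, two more per block, and maximal-interval queries in an augmented B-tree | $P_j=\mathrm{pos}_0(j)-j$ |
| Search a crowded bucket | An embedded copy of a slower FID, which must also be proved for superpolynomial universes | Replace the leading bits by a sampled trie |
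| Imported results | Pătraşcu's augmented B-tree theorem (extended to incomplete trees), linear-space predecessor search, perfect hashing | Perfect hashing |

## References

- **[Dom26]** G. M. Domingues. Compressing dynamic fully indexable dictionaries in Word-RAM. arXiv:2603.23119, 2026.
- **[Eli74]** P. Elias. Efficient storage and retrieval by content and address of static files. *J. ACM* 21(2), 1974.
- **[Fan71]** R. M. Fano. On the number of bits required to implement an associative memory. Memorandum 61, Computer Structures Group, MIT, 1971.
- **[FKS84]** M. L. Fredman, J. Komlós and E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31(3), 1984.
- **[FMP07]** G. Franceschini, S. Muthukrishnan and M. Pătraşcu. Radix sorting with no extra space. *ESA*, 2007. arXiv:0706.4107.
- **[GORR09]** R. Grossi, A. Orlandi, R. Raman and S. S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. *STACS*, 2009. arXiv:0902.2648.
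- **[LZ25]** J. Liang and R. Zhou. Optimal static fully indexable dictionaries. arXiv:2504.19350, 2025.
- **[Păt08]** M. Pătraşcu. Succincter. *FOCS*, 2008.
- **[PT06]** M. Pătraşcu and M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006.
- **[PV10]** M. Pătraşcu and E. Viola. Cell-probe lower bounds for succinct partial sums. *SODA*, 2010.
- **[RRS07]** R. Raman, V. Raman and S. R. Satti. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. *ACM Trans. Algorithms* 3(4), 2007.
- **[Wil83]** D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. *Inform. Process. Lett.* 17(2), 1983.
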